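\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\bq}{{\bf q}}

\begin{document}

\begin{center}
{\Large\bf The Complete Ten-Dimensional Spectrum\\ of the GPPZ Flow}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the normal modes of type IIB supergravity about the lift of the GPPZ flow with vanishing gaugino condensate, for every spin and every Kaluza--Klein level. Exact spectra were previously known for the three $SO(3)$-singlet multiplets of the five-dimensional theory. A massive $\cN=1$ multiplet of level $\ell$, flavor spin $J$, superspin $Y$ and $R$-charge $Q$ has $M^2L^2=(2n+\ell+2J+2Y+1)^2-Q^2$, with multiplicities given by four explicit rational functions. There is also one massless chiral multiplet at each even level and one massless vector multiplet at each odd level. No boundary condition has to be chosen at the singularity. The derivation uses a general property of $\cN=1$ Minkowski backgrounds, which we establish: the mass operator of all 256 polarizations is the Hodge Laplacian of the rank-seven Lie algebroid defined by the Killing spinor.
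\end{abstract}

\section{Introduction}

The domain wall of Girardello, Petrini, Porrati and Zaffaroni (GPPZ) \cite{GPPZ} describes $\cN=4$ Super Yang--Mills theory with equal masses for its three chiral multiplets. It is one of the few holographic flows with a discrete spectrum in which fluctuations can be found analytically. Following work on individual fields \cite{early}, Bianchi, DeWolfe, Freedman and Pilch (BDFP) \cite{BDFP} solved the equations of all $SO(3)$-singlet fields of five-dimensional $\cN=8$ supergravity about the flow with vanishing gaugino condensate. They found three multiplets, with spectra
\begin{equation}\label{old}
M^2L^2=4(n+2)^2,\qquad 4(n+1)(n+2),\qquad 4n(n+3),\qquad n=0,1,2,\ldots
\end{equation}

Later work may be divided into i) correlators and glueball spectra in the same singlet sector \cite{later}, ii) the lift of the background to ten dimensions \cite{PW,Petrini,Bobev}, and iii) general methods for Kaluza--Klein modes, based on exceptional field theory. These methods give the spectra of $AdS$ vacua \cite{MS}, and also couplings and fluctuation equations on domain walls and other backgrounds \cite{walls}. For the warped deformed conifold, the non-singlet spin-two tower has been studied numerically \cite{Pufu}. To our knowledge neither the non-singlet fields nor the Kaluza--Klein towers of the GPPZ flow have been solved. The omission matters, because the Kaluza--Klein masses are of the same order as (\ref{old}).

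Here we solve the whole linearized ten-dimensional problem. The flow preserves $SO(3)$ and, in supergravity, a $U(1)$ $R$-symmetry. A massive multiplet is labeled by its Kaluza--Klein level $\ell$, its $SO(3)$ spin $J$, its superspin $Y\in\{0,\frac12,1,\frac32\}$ and its $R$-charge $Q$. The results are as follows.

For the massive multiplets,
\begin{equation}\label{main}
M^2L^2=E^2-Q^2,\qquad E=\ell+2J+2Y+1+2n ,
\end{equation}
where $n$ is a non-negative integer. The exact multiplicity of each set of labels is given in (\ref{GY})--(\ref{N0}). In particular $M^2L^2/4$ is always an integer, and the lightest massive multiplet at level $\ell$ has
\begin{equation}\label{gap}
M^2L^2=4(\ell+2).
\end{equation}
For the massless multiplets, we find one chiral multiplet at each even $\ell$, one vector multiplet at each odd $\ell$, and nothing else. The massless pole in (\ref{old}) is the first member of this sequence.

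Throughout, a normal mode means a solution with finite Klein--Gordon norm and no source at the $AdS$ boundary. We show that these requirements leave no freedom at the singularity.

Rather than diagonalize the coupled bosonic equations, we compute a supercharge. The Killing spinor of an $\cN=1$ Minkowski background defines a complex Lie algebroid $\cL$ of rank seven. This structure is due to Ashmore, Strickland-Constable, Tennyson and Waldram, who used the associated cohomology to count moduli \cite{ASTW}. We show that the Hodge Laplacian of $\cL$ gives the entire massive spectrum. The idea of a supercharge acting as a differential is familiar from \cite{Witten}. A related description of Sasaki--Einstein $AdS_5$ vacua, through the tangential Cauchy--Riemann complex, appears in \cite{EST}.

In section 2 we review the background and solve the spin-two equation. Section 3 derives the mass operator for a general $\cN=1$ background. In section 4 we construct $\cL$ for the GPPZ flow and remove the dependence on $S^5$. Section 5 solves the radial equations. The spectrum is assembled, checked and discussed in section 6.

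\section{Review of the GPPZ flow and its lift}

\subsection{The background}

We set $L=1$ and use mostly plus signature. Writing the variable $u$ of \cite{BDFP} as $\sin^2\theta$, the flow is
\begin{equation}
ds_5^2=\tan^2\theta\,(\eta_{\mu\nu}dx^\mu dx^\nu+d\theta^2),\qquad \tanh\frac{m}{\sqrt3}=\cos\theta\equiv t .
\end{equation}
The singularity is at $\theta=0$ and the boundary at $\theta=\pi/2$. The Einstein frame metric of the lift is given by (3.15)--(3.17) of \cite{Bobev} at $\lambda=0$:
\begin{align}
ds_{10}^2&=\frac{K^{1/4}}{1-t^2}\,(ds_5^2+d\hat s^2),\qquad K=K_+K_-,\qquad K_\pm=1+t^2\pm2t^2\cos2\chi,\\
\frac{K\,d\hat s^2}{1-t^2}&=K\,d\chi^2+(1-t^2)\big[(d\alpha+\sin2\chi\,\sigma_3)^2+K_+\sin^2\!\chi\,\sigma_1^2+K_-\cos^2\!\chi\,\sigma_2^2\big]\nonumber\\
&\quad+\cos^22\chi\,\big[4t^2d\alpha^2+(1-t^2)^2\sigma_3^2\big].
\end{align}
The sphere is $\sum_i|Z_i|^2=1$ in $\mathbb C^3$. The angle $\alpha$ is the overall phase of the $Z_i$, and the $\sigma_i$ are invariant forms on the group $SO(3)$ that rotates them. Let $R_i$ be the vector fields dual to $\sigma_i$, and $g_0$ the round metric. Inverting the $(\alpha,\sigma_3)$ block gives
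\begin{equation}\label{inv}
\hat g^{-1}=\frac{g_0^{-1}-t^2\partial_\alpha^2}{1-t^2}+\frac{4t^2}{(1-t^2)^2}\sum_iR_i^2,\qquad \sqrt{\hat g}=\frac{(1-t^2)^4}{K}\sqrt{g_0}.
\end{equation}

The scalar $m$ breaks the $U(1)$ generated by $q=-i\partial_\alpha$. It preserves a combination of $q$ with the compact generator of $SL(2,\mathbb R)$, which is $T_R-T_3$ in the notation of \cite{BDFP}. We normalize the unbroken charge $Q$ so that it acts as $q$ on functions. The ${\bf 4}$ of $SU(4)$ has $q$-charges $(\frac32,-\frac12,-\frac12,-\frac12)$, and neutrality of $m$ requires the $SL(2,\mathbb R)$ generator to shift them by $-\frac12$. The eight supersymmetry parameters therefore transform under $SO(3)\times U(1)$ as
\begin{equation}\label{eight}
{\bf 8}={\bf 1}_{1}+{\bf 3}_{-1}+{\bf 1}_{-1}+{\bf 3}_{1}.
\end{equation}
The Killing spinor is a singlet of unit charge.

\subsection{The spin-two equation}

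Transverse traceless modes of the four-dimensional metric obey the massless scalar equation in ten dimensions \cite{spin2}. By (\ref{inv}) this is $\Delta_0f=M^2f$, with
\begin{equation}\label{D0}
\Delta_0=-\cot^3\!\theta\,\partial_\theta\tan^3\!\theta\,\partial_\theta+\frac{C}{\cos^2\theta}-q^2+\frac{4{\bf J}^2}{\sin^2\theta}.
\end{equation}
Here $C=\ell(\ell+4)$ and ${\bf J}^2=J(J+1)$ are the Casimir operators of $SO(6)$ and $SO(3)$. The measure is $\tan^3\!\theta\,d\theta\,{\rm vol}(S^5)$.

All radial problems in this paper reduce to the operator
\begin{equation}\label{PT}
H(\nu,\nu')=-\partial_\theta^2+\frac{\nu^2-\frac14}{\sin^2\theta}+\frac{\nu'^2-\frac14}{\cos^2\theta},\qquad \nu,\nu'\ge0 .
\end{equation}
Its Friedrichs extension has the complete set of eigenfunctions and eigenvalues
\begin{equation}\label{Jac}
\sin^{\nu+1/2}\!\theta\,\cos^{\nu'+1/2}\!\theta\;P_n^{(\nu,\nu')}(\cos2\theta),\qquad (2n+\nu+\nu'+1)^2 .
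\end{equation}
For $\nu,\nu'\geq1$ there is no other self-adjoint extension.

Since $C$, $q$ and ${\bf J}^2$ commute, $\Delta_0$ is conjugate to $H(2J+1,\ell+2)-q^2$. This proves (\ref{main}) for $Y=\frac32$.

\section{Physical modes and the supercharge}

In this section the background is any warped product $\mathbb R^{1,3}\times M_6$ with $\cN=1$ supersymmetry.

\subsection{Type IIB supergravity in four-dimensional form}

Without any truncation, the theory can be written in terms of four-dimensional fields that depend on the point of $M_6$ \cite{EFT,GGHNS}. They are a vierbein, an $E_{7(7)}$ 56-bein, vectors, auxiliary two-forms, and fermions $\psi_\mu^A$ and $\chi^{ABC}$. The index $A$ belongs to a local $SU(8)$. The vectors take values in the generalized tangent bundle ${\cal E}$, with ${\cal E}_{\mathbb C}={\bf 28}+\overline{\bf 28}$, and obey a twisted self-duality equation. We use two published results.

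(i) The generalized Lie derivative, the fermion field equations and the fermion variations contain derivatives along $M_6$ only through a torsion-free generalized $SU(8)$ connection $D$. Their coefficients are numerical, and the undetermined components of $D$ drop out \cite{CSW,GGHNS}. Suppressing these coefficients,
\begin{equation}\label{var}
\begin{aligned}
\delta\psi_\mu^A&={\cal D}_\mu\epsilon^A+\gamma_\mu D^{AB}\epsilon_B+F^{AB}_{\nu\rho}\gamma^{\nu\rho}\gamma_\mu\epsilon_B,\\
\delta\chi^{ABC}&={\cal P}_\mu^{ABCD}\gamma^\mu\epsilon_D+D^{[AB}\epsilon^{C]}+F_{\mu\nu}^{[AB}\gamma^{\mu\nu}\epsilon^{C]} .
\end{aligned}
\end{equation}
The connection preserves the density $\mu$ on $M_6$ that multiplies the four-dimensional Einstein term, and $D\cdot V$ is the divergence with respect to $\mu$. We use $\mu$ to give all fluctuations weight zero.

(ii) On an $\cN=1$ Minkowski background, $D$ can be chosen so that the Killing spinor satisfies $D\epsilon=0$. It is then a torsion-free $SU(7)$ connection \cite{holonomy}.

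Under $SU(7)$ we have ${\bf 8}={\bf 1}+{\bf 7}$ and
\begin{equation}\label{56}
{\cal E}_{\mathbb C}={\bf 7}+{\bf 21}+\overline{\bf 21}+\overline{\bf 7}.
\end{equation}
Let $\cL$ be the summand with $\cL^*\cong{\bf 7}$. It consists of the antisymmetric products of the Killing spinor with arbitrary spinors.

We recall why $\cL$ is a Lie algebroid \cite{ASTW}. Since $D$ is torsion-free, the generalized Lie derivative of $w$ along $v$ is $D_vw-D_wv$ plus a term built from the projections of $Dv\otimes w$ onto the ${\bf 133}$ and the singlet of $E_{7(7)}$. Under the $U(1)$ commuting with $SU(7)$, the bundle $\cL$ has charge 3, while the charges in the ${\bf 133}$ are at most 4 in absolute value. The extra term therefore vanishes on $\cL\otimes\cL$, and
\begin{equation}
[v,w]=D_vw-D_wv,\qquad v,w\in\Gamma(\cL).
\end{equation}
By Cartan's formula, $D\wedge$ on $\Lambda^k\cL^*$ is the algebroid differential $d$. It depends only on this bracket and on the vector fields $\hat v$ that underlie the sections $v$. The generalized metric and $\mu$ define the adjoint $d^\dagger$, which is minus the contraction with $D$.

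\subsection{Light-cone gauge}

Denote the bosonic fluctuations by $h_{\mu\nu}$, $a_\mu$ and $\phi^{ABCD}$. The two-forms enter only through a combination $b_{\mu\nu}$ in $F_{\mu\nu}=2\partial_{[\mu}a_{\nu]}+b_{\mu\nu}$. We take modes with $p_-\ne0$ and transverse momenta $p_I=0$, $I=1,2$, which can be arranged for any massive or massless particle. We follow the standard light-cone procedure \cite{LC}, and record only the structure that we need.

Assign dimension 1 to derivatives and to $b$, dimension 0 to $h,a,\phi$, dimension $\frac12$ to fermions and $-\frac12$ to supersymmetry parameters. Define \emph{twist} as dimension minus boost weight, so that $\partial_-$, $D$ and $\partial_+$ have twist 0, 1 and 2. Every linearized equation is homogeneous in twist. The derivative $\partial_-$ is invertible, and every other derivative raises the twist. Gauge conditions and constraints can therefore be solved recursively in twist, dividing only by $\partial_-$.

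The gauge freedom is used up by imposing
\begin{equation}
h_{-\mu}=a_-=b_{-\mu}=\psi_-=0 .
\end{equation}
The $(--)$ Einstein equation sets $h_{II}=0$. The $(-I)$ self-duality equation places the two helicities of $a_I$ in the ${\bf 28}$ and the $\overline{\bf 28}$.

The vectors couple to the vierbein and 56-bein through the generalized Lie derivative. By (i), this means through $D\cdot a_\mu$ and through $\Pi(a_\mu)$, the self-dual part of $D^{[AB}a_\mu^{CD]}$. The bosons of twist one are then fixed by the $(-I)$ Einstein equation and the $(-)$ Maxwell equation,
\begin{equation}\label{constr}
\partial_-h_{+I}\propto D\cdot a_I,\qquad F_{-+}=\partial_-a_+\propto\Pi^\dagger(\phi),
\end{equation}
with $F_{12}$ dual to $F_{-+}$. Comparing the Maxwell and self-duality equations expresses $\partial_{[\mu}b_{\nu\rho]}$ as the dual of the current (see (2.35)--(2.37) of \cite{GGHNS}), and this determines $b$. The component $h_{++}$ and the dependent fermion components are eliminated in the same way. Apart from the wave equations of the independent fields, the remaining equations follow from Bianchi identities whose leading term is again $\partial_-$.

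The independent fields are those of twist zero. At each point of $M_6$ they are the 256 polarizations of ungauged $\cN=8$ supergravity:
\begin{equation}\label{Phi}
\Phi\in\bigoplus_{k=0}^8\Lambda^k{\bf 8},\qquad \mbox{helicity}=2-\frac k2,\qquad \mathbb M\,\Phi=M^2\Phi .
\end{equation}
Here $\mathbb M$ is a differential operator on $M_6$. The Klein--Gordon norm involves only the $\partial_-$ terms of the action, so it is the $L^2$ norm of $\Phi$ with measure $\mu$.

\subsection{The supersymmetry transformations}

The Killing spinor generates the $\cN=1$ Poincar\'e superalgebra on the linearized solutions modulo gauge transformations. After powers of $p_-$ are absorbed, the four supercharges satisfy
\begin{equation}\label{alg}
\{\Theta,\bar\Theta\}=1,\qquad\{S,\bar S\}=\mathbb M,
\end{equation}
and all other anticommutators vanish. The operators $\Theta$ and $S$ lower the helicity by $\frac12$. The second relation is an identity between differential operators, because an arbitrary $\Phi$ is initial data for a power series solution in $x^+$.

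The action of the supercharges on a bosonic solution is obtained by linearizing (\ref{var}), inserting (\ref{constr}), and adding the transformation that restores $\psi_-=0$. Each step is $SU(8)$ covariant with numerical coefficients. This includes the change in $D$ induced by $\phi$ and $h$. Compatibility and vanishing torsion fix that change as a linear function of $D\phi$ and $Dh$, up to components that drop out. Since $D\epsilon=0$, derivatives act only on the fluctuations.

The parameters of $\Theta,\bar\Theta$ have twist 0, so these operators are algebraic and agree with those of the ungauged theory. Thus $\Theta=\epsilon\wedge$, and $\bar\Theta$ is the corresponding contraction. Their action on fermions follows from $(\Theta+\bar\Theta)^2=1$.

The parameters of $S,\bar S$ have twist $-1$, so these operators are linear in $D\Phi$. There is no undifferentiated term, since the torsion vanishes and the background has no other tensor of twist one. Their action on fermions has the same form, because they anticommute with $\Theta+\bar\Theta$.

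Now restrict to $\ker\bar\Theta=\bigoplus_{k=0}^7\Lambda^k{\bf 7}$, which $S$ and $\bar S$ preserve. The map $S:\Lambda^k{\bf 7}\to\Lambda^{k+1}{\bf 7}$ is linear in $D$ with $SU(7)$-invariant coefficients. The four summands of (\ref{56}) have charges $1,2,5,6$ under the center $\mathbb Z_7$, so only the ${\bf 7}$ component of $D$ can occur. The only invariant map ${\bf 7}\otimes\Lambda^k{\bf 7}\to\Lambda^{k+1}{\bf 7}$ is the wedge product. Hence
\begin{equation}
S\big|_{\Lambda^k}=s_k\,d,\qquad \bar S\big|_{\Lambda^{k+1}}=\bar s_k\,d^\dagger ,
\end{equation}
with constants $s_k,\bar s_k$ that do not depend on the background.

We evaluate the constants on a flat torus, for a mode with nonzero internal momentum $P$. There $\mathbb M=P^2$ for all helicities, and $d=\xi\wedge$ for some constant $\xi$. Applying (\ref{alg}) to a $k$-form annihilated by $d^\dagger$ gives $s_k\bar s_k|\xi|^2=P^2$ for $k=0,\ldots,6$. All the products $s_k\bar s_k$ are thus equal, and we normalize the metric on $\cL$ to make them 1. We conclude that
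\begin{equation}\label{Hodge}
\boxed{\;\mathbb M=\Delta\equiv d\,d^\dagger+d^\dagger d\quad\mbox{on }\ \Lambda^*\cL^*.\;}
\end{equation}
The other 128 polarizations are obtained by applying $\Theta$.

\subsection{Counting multiplets}

A massive multiplet of superspin $Y$ contains $2Y+1$ states annihilated by both $\bar\Theta$ and $\bar S$. Their helicities are $\frac12+Y_3$, with $Y_3=-Y,\ldots,Y$. By (\ref{Hodge}) these states are the coexact eigenforms of $\Delta$ of degree $k=3-2Y_3$. If $X_k$ counts the coexact eigenforms of degree $k$, and $G_Y$ the multiplets of superspin $Y$, then
\begin{equation}\label{count}
G_{3/2}=X_0,\qquad G_1=X_1,\qquad G_{1/2}=X_2-X_0,\qquad G_0=X_3-X_1 .
\end{equation}
The $R$-charge $Q$ of a multiplet means the charge of these states. It is the charge of the particles of spin $Y\pm\frac12$, while those of spin $Y$ have $Q\pm1$. Particles and antiparticles are counted separately.

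A harmonic $k$-form gives a massless pair of helicities $2-\frac k2$ and $\frac32-\frac k2$.

\section{The complex of the GPPZ flow}

\subsection{The differential}

The consistent truncation on $S^5$ is defined by a generalized frame whose generalized Lie derivatives close with constant coefficients \cite{frame}. We complete it to a frame of ${\cal E}$ by including the $\theta$ direction. The underlying vector fields are then $\partial_\theta$ and the Killing vectors of the round sphere. In this frame the five-dimensional fields and the Killing spinor depend only on $\theta$.

It follows that $\cL$ has an orthonormal frame whose vector fields are $\theta$-dependent combinations of $\partial_\theta$ and Killing vectors, and whose structure functions depend only on $\theta$. By (\ref{eight}), it consists of a singlet $e_0$, a triplet $e_i$ of charge 2 and a neutral triplet $e_i'$.

The Killing vectors transform as ${\bf 5}_0+{\bf 3}_0+{\bf 1}_0+{\bf 3}_2+{\bf 3}_{-2}$. The ${\bf 3}_0$ consists of the $SO(3)$ generators $J_i$, and the ${\bf 3}_2$ of
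\begin{equation}
P_i=\varepsilon_{ijk}Z_j\frac{\partial}{\partial\bar Z_k},\qquad [P_i,P_j]=0,\qquad 4\sum_iP_i^\dagger P_i=C-q^2-4q .
\end{equation}
Symmetry therefore forces
\[
\hat e_0=A_0\partial_\theta+A_1q,\qquad \hat e_i=A_2P_i,\qquad \hat e_i'=A_3J_i,
\]
with coefficients depending on $\theta$. A change of phases in the frame makes $A_0,A_2,A_3\ge0$.

On functions, $d^\dagger d$ is the sum of $\hat e^\dagger\hat e$ over the frame, and by (\ref{Hodge}) it must equal (\ref{D0}). The coefficients of $\partial_\theta^2$, $C$ and ${\bf J}^2$ give $A_0=1$, $A_2=2/\cos\theta$ and $A_3=2/\sin\theta$. The coefficient of $q\partial_\theta$ makes $A_1$ real, and that of $q^2$ gives $A_1^2=\tan^2\theta$. The term linear in $q$ requires $-\cot^3\!\theta\,(A_1\tan^3\!\theta)'=4/\cos^2\theta$, which holds for $A_1=-\tan\theta$. Thus
\begin{equation}\label{anchor}
\hat e_0=\partial_\theta-q\tan\theta,\qquad \hat e_i=\frac{2}{\cos\theta}P_i,\qquad \hat e'_i=\frac{2}{\sin\theta}J_i .
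\end{equation}
The map $v\mapsto\hat v$ preserves brackets, and these seven vector fields are linearly independent over functions of $\theta$. So (\ref{anchor}) also determines the structure functions. The explicit fluxes are not needed.

Let $e^0,\pi^i,\tau^i$ be dual to the frame whose vector fields are $\hat e_0,P_i,J_i$. Let $n_P$ and $n_J$ count the factors of $\pi$ and $\tau$ in a form. Then
\begin{equation}
d=e^0(\partial_\theta-\bq\tan\theta)+d_P+d_J,\qquad \bq=q-2n_P .
\end{equation}
Here $d_P=\pi^iP_i$, and $d_J$ is the Chevalley--Eilenberg differential of $so(3)$, with coefficients in functions times $\Lambda^*\pi$. The identification $\cL^*\cong{\bf 7}$ involves one factor of $\epsilon$, so a $k$-form has $R$-charge $Q=\bq+k$.

The pointwise norms of $\pi^i$ and $\tau^i$ are $2/\cos\theta$ and $2/\sin\theta$. We absorb these norms and the square root of the measure into the components, which then lie in $L^2(d\theta)$. The differential becomes
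\begin{equation}\label{d}
d=e^0(\partial_\theta-W)+\frac{2d_J}{\sin\theta}+\frac{2d_P}{\cos\theta},\qquad W=(\kappa_J+\tfrac12)\cot\theta-(\kappa_P+\tfrac12)\tan\theta ,
\end{equation}
where
\begin{equation}\label{kappa}
\kappa_J=1-n_J,\qquad\kappa_P=n_P-q-2 .
\end{equation}
Each of $d_J$ and $d_P$ lowers its own $\kappa$ by one. A form without a factor $e^0$ has $Q=-\kappa_J-\kappa_P-1$.

Both $d_P$ and $d_J$ preserve $\ell$ and act on finite-dimensional spaces. Each splits orthogonally into blocks of two kinds. On a \emph{singlet} the differential and its adjoint vanish. On a \emph{doublet}, $2d_P$ or $2d_J$ maps a lower unit vector to $\gamma>0$ times an upper one. We label a doublet by the values of $n$ and $\kappa$ on its lower member, and by
\begin{equation}
\nu=\sqrt{\kappa^2+\gamma^2}.
\end{equation}

\subsection{The $d_P$ blocks}

The harmonics of level $\ell$ form the $gl(4)$ representation with highest weight $\Lambda=(\ell,\ell,0,0)$. The $P_i$ act as the elementary matrices $E_{0i}$, which span the nilradical of a parabolic subalgebra with Levi factor $gl(1)\oplus gl(3)$. Kostant's theorem \cite{Kostant} states that on a component with Levi highest weight $\omega$,
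\begin{equation}\label{Kos}
\{d_P,d_P^\dagger\}=\tfrac12\left(|\Lambda+\rho|^2-|\omega+\rho|^2\right),\qquad\rho=(3,2,1,0).
\end{equation}

The harmonics of bidegree $(a,b)$ in $(Z,\bar Z)$, with $a+b=\ell$ and $q=a-b$, have highest weight $(a\,|\,\ell,b,0)$. Tensoring with $\Lambda^{n_P}\pi$ subtracts $n_P$ from the first entry and adds one to $n_P$ distinct entries of the rest. The weights that occur are therefore
\begin{equation}
\omega=(a-\delta-\delta'\,|\,\ell+\delta,\;b,\;\delta'),\qquad \delta,\delta'\in\{0,1\},\qquad \delta'\le b\le\ell+\delta,
\end{equation}
again with $a=\ell-b$. This weight occurs once in bidegree $(a,b)$ with $n_P=\delta+\delta'$, provided $b\leq\ell$. It occurs once in bidegree $(a+1,b-1)$ with $n_P=\delta+\delta'+1$, provided $b\ge1$. Formula (\ref{Kos}) gives
\[
\gamma_P^2=4(a+2-\delta)(b+\delta').
\]
So $1\le b\le\ell$ gives doublets, while $b=0$ and $b=\ell+1$ give singlets:
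\begin{equation}\label{Ptable}
\begin{array}{l|c|c|c|c}
 & n_P & SU(3) & \kappa_P & \nu_P\\ \hline
\mbox{doublets} & \delta+\delta' & (a+\delta,\,b-\delta') & b-a-2+\delta+\delta' & \ell+2-\delta+\delta'\\ \hline
\mbox{singlets} & 0 & (\ell,0) & -\ell-2 & \\
 & 1 & (\ell+1,0) & -\ell-1 & \\
 & 2 & (0,\ell+1) & \ell & \\
 & 3 & (0,\ell) & \ell+1 &
\end{array}
\end{equation}

\subsection{The $d_J$ blocks}

Decompose each $SU(3)$ representation in (\ref{Ptable}) into $SO(3)$ spins $j$. Since $d_P$ commutes with $SO(3)$, the complex is a sum of tensor products of a $d_P$ block with the Chevalley--Eilenberg complex of spin $j$.

On zero-forms $d_J^\dagger d_J=j(j+1)$, and by duality the same holds on coexact two-forms. On one-forms $*d_J$ is, up to a phase, $1+{\bf j}\cdot{\bf s}$, where ${\bf s}$ is the spin of $\tau^i$. Its eigenvalues are $j+1$, $0$, $-j$ for total spin $J=j+1$, $j$, $j-1$. The blocks are
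\begin{equation}\label{Jtable}
\begin{array}{l|c|c|c|c|l}
 & n_J & J & \kappa_J & \nu_J & \mbox{range}\\ \hline
\mbox{doublets} & 0 & j & 1 & 2j+1 & j\ge1\\
 & 1 & j+1 & 0 & 2j+2 & j\ge0\\
 & 1 & j-1 & 0 & 2j & j\ge1\\
 & 2 & j & -1 & 2j+1 & j\ge1\\ \hline
\mbox{singlets} & 0 & 0 & 1 & & j=0\\
 & 3 & 0 & -2 & & j=0
\end{array}
\end{equation}
All the $\kappa$ and $\nu$ in the two tables are integers, with $\nu\ge2$ and $\nu\equiv\kappa$ mod 2.

\section{The radial equations}

Fix one block from each table. From now on $\kappa_J,\kappa_P,n_J,n_P$ refer to their lowest members, and $\kappa=\kappa_J+\kappa_P$. A form of \emph{relative degree} $i$ has degree $n_J+n_P+i$ and charge
\begin{equation}\label{Qi}
Q=i-\kappa-1 .
\end{equation}

\subsection{Boundary conditions}

Near $\theta=0$, the operator $d+d^\dagger$ equals $\Gamma(\partial_\theta+A/\theta)$ plus a bounded matrix. Here $\Gamma=e^0-e^{0\dagger}$, and $A$ is a constant hermitian matrix anticommuting with $\Gamma$. From (\ref{d}), the eigenvalues of $A$ for a $d_J$ singlet are $\pm(\kappa_J+\frac12)$. For a doublet, up to the signs of basis vectors, $A$ consists of the blocks
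\[
\pm\left[\frac12+\begin{pmatrix}\kappa_J&\gamma_J\\ \gamma_J&-\kappa_J\end{pmatrix}\right],
\]
with eigenvalues $\pm\frac12\pm\nu_J$. The same holds at $\theta=\pi/2$ with $J$ replaced by $P$.

An operator of this form requires no boundary condition if $A$ has no eigenvalue in $(-\frac12,\frac12)$ \cite{BS}. All our eigenvalues are half-odd integers. Hence $d+d^\dagger$ is essentially self-adjoint on compactly supported forms. Its square is the Friedrichs extension of $\Delta$, and the Hodge decomposition holds.

At the singularity this choice is forced by normalizability alone. The solutions of $\Delta\Phi=M^2\Phi$ behave as $\theta^{1/2\pm\nu}$, with $\nu$ among $\nu_J,\nu_J\pm1$, or among $|\kappa_J|,|\kappa_J+1|$ for a singlet. All these indices are at least 1, so the singular solutions are never square integrable. The background is thus regular in the sense of \cite{HM} for every supergravity mode.

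The same is true at the $AdS$ boundary, except for the level-zero singlets with $\kappa_P=0,-1$, where an index vanishes. There the Friedrichs condition removes the logarithmic source term, as usual for operators of dimension two.

\subsection{The uncoupled equations}

Direct computation gives
\begin{equation}\label{fact}
\begin{aligned}
(\partial_\theta-W)^\dagger(\partial_\theta-W)&=H(|\kappa_J|,|\kappa_P|)-(\kappa+1)^2,\\
(\partial_\theta-W)(\partial_\theta-W)^\dagger&=H(|\kappa_J+1|,|\kappa_P+1|)-(\kappa+1)^2 .
\end{aligned}
\end{equation}
The lowest and highest degrees each have a single component. On them $\Delta$ is given by the first and second line of (\ref{fact}) respectively, plus $\gamma_J^2/\sin^2\theta$ or $\gamma_P^2/\cos^2\theta$ for each doublet present. In the highest degree, the $\kappa$ of each doublet is first lowered by one.

In both cases a doublet contributes the index $\nu$. The nonzero spectrum in the highest degree is the coexact spectrum one degree lower. The constant subtracted from $H$ is in each case the square of the charge (\ref{Qi}) of the coexact form. So $M^2=E^2-Q^2$, with $E$ read from (\ref{Jac}).

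There are no harmonic forms when a doublet is present. Indeed, let $h$ be $\sin\theta/\gamma_J$, or $\cos\theta/\gamma_P$, times the map from the upper member of the doublet to the lower. This operator is bounded, and (\ref{d}) gives $\{d,h\}=1$.

For two singlets, (\ref{fact}) shows that there is one harmonic form of relative degree 0 if $\kappa_J,\kappa_P\ge0$. There is one of relative degree 1 if $\kappa_J,\kappa_P\le-1$, and none otherwise.

\subsection{Resolving the mixing of two doublets}

Only the coexact forms of relative degree 1 for two doublets remain. A form of this degree has three components $(v_0,v_J,v_P)$, and a form $f$ of degree 0 has
\[
df=\big((\partial_\theta-W)f,\ \gamma_Jf/\sin\theta,\ \gamma_Pf/\cos\theta\big).
\]
Write $H=H(\nu_J,\nu_P)$. Then $\Delta f=(H-(\kappa+1)^2)f$, and on $v$ the Laplacian is the symmetric matrix
\begin{equation}
\begin{aligned}
\Delta_{00}&=H+\frac{1+2\kappa_J}{\sin^2\theta}+\frac{1+2\kappa_P}{\cos^2\theta}-(\kappa+1)^2, &\Delta_{JP}&=0,\\
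\Delta_{JJ}&=H+\frac{1-2\kappa_J}{\sin^2\theta}-\kappa^2, &\Delta_{0J}&=-\frac{2\gamma_J\cos\theta}{\sin^2\theta},\\
\Delta_{PP}&=H+\frac{1-2\kappa_P}{\cos^2\theta}-\kappa^2, &\Delta_{0P}&=\frac{2\gamma_P\sin\theta}{\cos^2\theta}.
\end{aligned}
\end{equation}

To decouple this system we adapt the cone construction used for forms on spheres \cite{cone}. We adjoin $f$ as a fourth component and define
\begin{equation}
{\cal B}=\begin{pmatrix}\Delta+(\kappa+2)^2&-2d^\dagger\\-2d&\Delta+\kappa^2\end{pmatrix}\quad\mbox{on }(f,v).
\end{equation}
Now make the rotation
\begin{equation}
f_J=f\sin\theta+v_0\cos\theta,\qquad f_P=f\cos\theta-v_0\sin\theta .
\end{equation}
The first derivatives in $d$ and $d^\dagger$ cancel against those generated by the rotation. The operator ${\cal B}$ splits into
\begin{equation}
H+\frac1{\sin^2\theta}\begin{pmatrix}1+2\kappa_J&-2\gamma_J\\-2\gamma_J&1-2\kappa_J\end{pmatrix}\quad\mbox{on }(f_J,v_J),
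\end{equation}
and the same expression with $J\to P$ and $\sin\theta\to\cos\theta$ on $(f_P,v_P)$. The constant matrix has eigenvalues $1\pm2\nu_J=(\nu_J\pm1)^2-\nu_J^2$. Therefore ${\cal B}$ is unitarily equivalent to
\begin{equation}
H(\nu_J+1,\nu_P)\oplus H(\nu_J-1,\nu_P)\oplus H(\nu_J,\nu_P+1)\oplus H(\nu_J,\nu_P-1).
\end{equation}
All indices are at least 1, so there is no ambiguity in its domain. Its spectrum consists of two copies of each of the towers $(\nu_J+\nu_P+2n)^2$ and $(\nu_J+\nu_P+2n+2)^2$.

On the other hand, ${\cal B}$ respects the Hodge decomposition. Let $f$ have eigenvalue $M^2=E_0^2-(\kappa+1)^2$, where $E_0=\nu_J+\nu_P+1+2n$. On the span of $f$ and $df/M$,
\[
{\cal B}=\begin{pmatrix}M^2+(\kappa+2)^2&-2M\\-2M&M^2+\kappa^2\end{pmatrix},
\]
with eigenvalues $(E_0\pm1)^2$. This accounts for one copy of each tower. The other copy belongs to the coexact forms, on which ${\cal B}=\Delta+\kappa^2=\Delta+Q^2$.

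To summarize, the coexact eigenforms have $M^2=E^2-Q^2$. They fall into towers $E=E_{\min}+2n$, $n\ge0$, with the following values of $E_{\min}$:
\begin{equation}\label{Etable}
\begin{array}{l|c|c|c}
 & i=0 & i=1 & i=2\\ \hline
\mbox{two doublets} & \nu_J+\nu_P+1 & \nu_J+\nu_P\ \mbox{ and }\ \nu_J+\nu_P+2 & \nu_J+\nu_P+1\\
\mbox{doublet }\nu,\ \mbox{singlet }\kappa' & \nu+|\kappa'|+1 & \nu+|\kappa'+1|+1 & \\
\mbox{two singlets} & |\kappa_J|+|\kappa_P|+1 & &
\end{array}
\end{equation}
In the last row, when $\kappa_J,\kappa_P\geq0$, the mode $n=0$ is harmonic and the massive tower starts at $n=1$.

\section{The spectrum}

\subsection{The massive multiplets}

The tables (\ref{Ptable}), (\ref{Jtable}) and (\ref{Etable}) list every massive mode. We now sum them. Each $SO(3)$ multiplet of coexact $k$-forms is given the weight
\begin{equation}\label{weight}
x^k\,r^\ell\,z^J\,w^Q\,y^{E-\ell-2J}.
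\end{equation}

The $SO(3)$ highest weight vectors in the representation $(a,b)$ of $SU(3)$ are monomials in $Z\cdot Z$, $\bar Z\cdot\bar Z$, $Z_+$ and $\bar Z_+$, times at most one factor $(Z\times\bar Z)_+$ \cite{BM}. With $s_\pm=rw^{\pm1}$, the sum of $s_+^as_-^bz^j$ over them is
\begin{equation}
F=\frac{1+r^2z}{{\cal D}},\qquad{\cal D}=(1-s_+^2)(1-s_-^2)(1-s_+z)(1-s_-z).
\end{equation}
Let $F_\pm=1/[(1-s_\pm^2)(1-s_\pm z)]$ be the parts with $b=0$ and $a=0$, and define
\begin{equation}
\alpha_1=xwy,\quad\beta_1=\frac{xw}y,\quad\alpha_2=\frac{xwy}z,\quad\beta_2=\frac{xwz}y,\quad\alpha_3=\frac{xyr}{w^2},\quad\beta_3=\frac x{yrw^2}.
\end{equation}
The doublets of (\ref{Ptable}), its singlets with $\kappa_P<0$, and its singlets with $\kappa_P\ge0$ sum respectively to
\begin{equation}
\begin{aligned}
\Pi_d&=(F-F_+)+\beta_3(F-F_+-F_-+1)+\alpha_3F+\alpha_3\beta_3(F-F_-),\\
\Pi_<&=F_++\beta_3(F_+-1),\\
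\Pi_>&=\beta_1\beta_3(F_--1+\alpha_3F_-).
\end{aligned}
\end{equation}
The doublets of (\ref{Jtable}) contribute $(1+\alpha_2)(1+\beta_2)$ for $j\ge1$ and $\beta_2$ for $j=0$. Its two singlets contribute $1$ and $\alpha_1^2\beta_1$.

The first row of (\ref{Etable}) supplies a factor $(1+\alpha_1)(1+\beta_1)$. The second supplies $1+\alpha_1$ for $\kappa'\geq0$ and $1+\beta_1$ for $\kappa'<0$. Set
\[
\Pi=(1+\alpha_1)(1+\beta_1)\Pi_d+(1+\beta_1)\Pi_<+(1+\alpha_1)\Pi_>,
\]
and let a superscript $\circ$ denote the value at $z=0$. Then
\begin{equation}\label{master}
\begin{aligned}
\frac{1-y^2}{y^4}\sum_kx^kX_k={}&(1+\alpha_2)(1+\beta_2)(\Pi-\Pi^\circ)+\beta_2\Pi^\circ
+(1+\alpha_1)\Pi_d^\circ+\Pi_<^\circ+y^2\Pi_>^\circ\\
&+\alpha_1^2\beta_1\big[(1+\beta_1)\Pi_d^\circ+\Pi_<^\circ+\Pi_>^\circ\big].
\end{aligned}
\end{equation}
For example, the term of order $x$ on the right is
\begin{equation}\label{X1}
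\alpha_1(F-F_+)+\alpha_2(F-F^\circ)+\alpha_3F+\beta_1(F-F^\circ)+\beta_2F+\beta_3(F-F_-).
\end{equation}

Expanding (\ref{master}) to order $x^3$ and using (\ref{count}), we obtain the generating functions of the massive multiplets:
\begin{equation}\label{GY}
\boxed{\;G_Y=\sum_{\rm multiplets}r^\ell z^Jw^Qy^{E-\ell-2J}=\frac{y^4\,N_Y}{(1-y^2)\,{\cal D}}\;}
\end{equation}
With $c_n=w^n+w^{n-2}+\cdots+w^{-n}$, the numerators are
\begin{align}
N_{3/2}={}&1+r^2z,\\
N_1={}&y\,(rc_2+r^2c_1+rz)+y^{-1}(r+zc_1+rzc_2),\\
N_{1/2}={}&y^2(rc_1+r^2c_2+r^3c_1-r^4z)+y^{-2}z\,(c_2+rc_1+z)+rc_3+r^2c_2\nonumber\\
&+z\big[r(c_3+c_1)+r^2(c_2+1)\big]+z^2\big[(r-r^3)c_1-r^4\big],\\
N_0={}&y^3r^2(c_1+r-rz)+y^{-3}\,\frac zr\,(1+r^2z-{\cal D})\nonumber\\
&+y\,\Big\{c_3-c_1+r^2c_3+r^3c_2+z\big[r(1+c_2-c_4)+r^2(c_3+c_1)+r^3-r^4c_1\big]\nonumber\\
&\qquad\quad+z^2\big[r^2(c_3-c_1)-r^3-r^4c_1\big]\Big\}\nonumber\\
&+y^{-1}\Big\{c_1+z\big[r(1-c_2+c_4)+r^2(c_3+c_1)+r^3\big]\nonumber\\
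&\qquad\quad+z^2\big[(r-r^3)c_2+(r^2-r^4)c_1\big]+z^3\big[r+r^3(1-c_2)+r^5\big]\Big\}.\label{N0}
\end{align}
The powers of $y$ in $G_Y$ are $2Y+1+2n$ with $n\geq0$, which proves (\ref{main}).

To prove (\ref{gap}), note from the three tables that every massive mode has $E\ge\ell+3$, and that $E-|Q|$ is a positive even integer. Hence $M^2=(E-|Q|)(E+|Q|)$ is a multiple of 4, and
\[
M^2\ge4(E-1)\ge4(\ell+2).
\]
Equality is attained by the singlet $(0,\ell+1)$ combined with a doublet having $\nu_J=2$. This doublet exists for every $\ell$, since $(0,\ell+1)$ contains $j=0$ or $j=1$. The bound also shows that each positive mass has finite degeneracy.

\subsection{The five-dimensional sector and other checks}

Setting $r=0$ gives the massive spectrum of all fields of five-dimensional $\cN=8$ supergravity:
\begin{equation}
\begin{array}{c|c|c|c|l}
Y&J&Q&M^2L^2&\\ \hline
3/2&0&0&4(n+2)^2&\mbox{supercurrent multiplet of \cite{BDFP}}\\
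1&1&\pm1&4(n+2)(n+3)&\\
1/2&1&0&4(n+2)^2&\\
1/2&1&\pm2&4(n+1)(n+3)&\\
1/2&2&0&4(n+3)^2&\\
0&0&\pm1&4(n+1)(n+2)&\mbox{anomaly multiplet of \cite{BDFP}}\\
0&0&\pm3&4(n+1)(n+4)&\mbox{Lagrangian multiplet of \cite{BDFP}}\\
0&2&\pm1&4(n+2)(n+3)&
\end{array}
\end{equation}
Here $n=0,1,2,\ldots$ counts states from the bottom of each tower.

The three singlet rows reproduce the massive states in (\ref{old}), including the fourfold degeneracy of the scalars. Only the first of these rows was used as input, through (\ref{D0}). BDFP obtained the other two from the coupled equations on $G_{2(2)}/SO(4)$, so the agreement is an independent test of (\ref{Hodge}).

One non-singlet row is easily checked in five dimensions. The gauge field of ${\rm diag}(1,-1,0,0)\in su(4)$ has $J=2$ and, like the graviphoton ${\rm diag}(1,1,1,-3)$, a canonical kinetic term. For equally normalized generators, the sum of the squared charges of the three fermion masses is four times larger. Its mass term is therefore four times that of the graviphoton. The transverse vector equation of \cite{BDFP} then becomes $H(4,1)$ in place of $H(2,1)$, and gives $M^2=4(n+3)^2$ as in the table.

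Lorentz invariance provides a test at all levels. The light-cone construction makes manifest only the CPT relation $X_{6-k}(w)=X_k(1/w)$, whereas rotations require $X_{6-k}=X_k$. Both hold only if every $N_Y$ is invariant under $w\to1/w$. The separate terms of (\ref{master}) or (\ref{X1}) do not have this symmetry, but their sums do. Finally, with all variables set to 1 the numerators are in the ratio $1:6:14:14$, as required for 256 polarizations.

\subsection{The massless multiplets}

By section 5.2, a harmonic form requires two singlets. In particular $j=0$, and $(0,b)$ contains one $SO(3)$ singlet if $b$ is even and none if $b$ is odd. The case $\kappa_J=1$, $\kappa_P\ge0$ gives
\begin{equation}
\begin{array}{c|c|c|c|l}
\ell&k&\mbox{helicities}&R\mbox{-charges}&\mbox{radial wave function}\\ \hline
\mbox{odd}&2&1,\ \frac12&-\ell-2,\ -\ell-3&\sin^{3/2}\!\theta\,\cos^{\ell+1/2}\!\theta\\
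\mbox{even}&3&\frac12,\ 0&-\ell-3,\ -\ell-4&\sin^{3/2}\!\theta\,\cos^{\ell+3/2}\!\theta
\end{array}
\end{equation}
The case $\kappa_J=-2$, $\kappa_P<0$ gives their CPT conjugates, in degrees 5 and 4.

So there is exactly one massless vector multiplet at each odd level and one massless chiral multiplet at each even level. At $\ell=0$ the massless scalar has charge $\pm4$, which is that of the gaugino bilinear. This agrees with \cite{BDFP}, where the massless pole appears for that operator and not for the dilaton. The photons can carry $R$-charge because the $U(1)$ includes an $SL(2,\mathbb R)$ rotation, which acts on them by electric-magnetic duality.

\subsection{Discussion}

The massless multiplets have the quantum numbers of the chiral operators ${\rm Tr}\,W_\alpha(\Phi_i\Phi_i)^{(\ell+1)/2}$ and ${\rm Tr}\,W^2(\Phi_i\Phi_i)^{\ell/2}$. It was argued from the near-singularity geometry that the flow describes smeared five-branes and is dual to a Coulomb vacuum \cite{Kal}; see also \cite{Petrini}. Such a vacuum has massless photons, but none is visible in five-dimensional supergravity. The infinite tower found here begins at $\ell=1$ and supports that interpretation.

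Our results concern classical linearized supergravity. They say nothing about string corrections near the singularity, which may shift the masses and lift massless states. They are also restricted to the flow studied in \cite{BDFP}. Equation (\ref{Hodge}) still holds with a gaugino condensate, but the $U(1)$ used to separate variables in section 4 is then broken.

One feature remains unexplained. The operator $\Delta_0+q^2$ is exactly the squared frequency of a scalar on global $AdS_5\times S^5$, with angular momentum $2J$ on $S^3$. The integrality of $E$ for all spins suggests that this relation extends to the other fields.

\end{document}
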